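\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hc}{\mathcal H}
\newcommand{\nor}{\mathbf n}
\newcommand{\U}{\mathbf U}
\newcommand{\Um}{\mathbf U^-}
\newcommand{\Up}{\mathbf U^+}
\newcommand{\HHm}{\mathbb H^-}
\newcommand{\ds}{\,\mathrm ds}
\newcommand{\hyp}[2]{$(\mathbf H_{#1}^{#2})$}

\begin{document}

\title{\bf A short proof of comparison and extremality for regional optimal control problems in $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barles, Briani and Chasseigne studied finite horizon control problems whose data jump across a hypersurface, with controllability in the normal direction only. They proved a strong comparison theorem under an extra tangential inequality, and showed that two value functions are continuous and are the minimal and maximal Ishii solutions. We give a short, self-contained proof of these results under the same assumptions. One doubling of the tangential variables places a piecewise affine function under the supersolution, and both results then follow from the relative position of two intervals of $\R$. The proof uses no regularization of the sub and supersolutions, no blow-up and no compactness of trajectories.
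\end{abstract}

\noindent{\bf Key-words}: regional control, Bellman equation, discontinuous Hamiltonian, comparison principle, Ishii solutions.\\
{\bf AMS Class. No}: 49L20, 49L25, 35F21.

\section{Introduction}

In \cite{BBC2}, a sequel to their work \cite{BBC1} on two half-spaces, Barles, Briani and Chasseigne consider control problems with different dynamics and costs on the two sides of a hypersurface. They find the extremal solutions of the Bellman equation, and an interface condition which restores uniqueness. The purpose of this article is to prove these results by a more direct argument.

For a classical finite horizon problem, the value function is the only bounded viscosity solution of the Bellman equation with the given initial datum \cite{BCD}. Here the space is divided as follows.
\begin{itemize}
\item[\hyp{\Omega}{}] \textit{$\R^N$ is the disjoint union of two open sets $\Omega_1,\Omega_2$ and of their common boundary $\Hc$, a hypersurface of class $W^{2,\infty}$.}
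\end{itemize}
Each region has its own equation,
\begin{equation}\label{eq:HJ}
u_t+H_i(x,t,Du)=0\quad\text{in }\Omega_i\times(0,T).
\end{equation}
On $\Hc$, Ishii's definition \cite{I} only asks that a subsolution, or a supersolution, satisfy one of the two corresponding inequalities. This does not give uniqueness. The main results of \cite{BBC2}, Theorems 4.2 and 4.4 there and Theorems \ref{thm:comp} and \ref{thm:main} below, are the following. Comparison holds if the subsolution also satisfies a tangential inequality $u_t+H_T\le0$ on $\Hc$. The value function $\Um$, for which all trajectories are allowed, is the unique solution of this completed problem and the minimal Ishii supersolution. The value function $\Up$, for which only ``regular'' sliding along $\Hc$ is allowed, is the maximal Ishii subsolution. Both are continuous.

Our argument is as follows. Flatten the interface, and write $y$ for the tangential variables, time included, and $r$ for the normal one. Given a point and a tangential gradient, let $J_i$ be the interval of normal slopes for which the left-hand side of \eqref{eq:HJ} is negative. Suppose that a subsolution $u$ exceeds a supersolution $v$ somewhere. Doubling the variable $y$ produces a test function $\phi(y)$, and we consider
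\[
\psi(r)=\max_y\,\big(u(y,r)-\phi(y)\big).
\]
This function of one variable is Lipschitz continuous, although $u$ is only semicontinuous. Its slopes on the two sides of $0$ define a \emph{wedge}, that is, a continuous function with two affine pieces. The wedge supports $v$ from below and has normal slopes in $J_1$ and $J_2$. There are then two conclusions.
\begin{itemize}
\item If $u$ satisfies the tangential inequality, $J_1$ and $J_2$ meet. The edge of the wedge can then be rounded, and we obtain a smooth test function which contradicts the supersolution property of $v$.
\item For any Ishii subsolution, $J_1$ does not lie entirely to the left of $J_2$. The wedge is then a strict verification function for regular trajectories. When $v=(\Up)_*$, this contradicts the dynamic programming principle.
\end{itemize}

Section~\ref{sec:control} sets up the control problem. Section~\ref{sec:pde} proves what we need about sub and supersolutions and about the value functions, and Section~\ref{sec:uniq} contains the main theorems. In Section~\ref{sec:stab} we observe that the same proof gives the stability of $\U^\pm$. No result on discontinuous equations is quoted in the proofs.

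Several proofs of comparison are known. The one in \cite{BBC2} regularizes the subsolution twice in the tangential variables. It needs continuity estimates for the tangential Hamiltonians and an alternative for supersolutions based on optimality principles. For $\Up$ it also uses optimal regular trajectories, whose existence rests on a delicate closure property. Proofs through sub and super-optimality, in related settings, are given in \cite{BH,RSZ,GRZ}. Imbert and Monneau \cite{IM1,IM2} introduced flux-limited solutions, compared them by means of a vertex test function, and identified the extremal Ishii solutions among them. Barles, Briani, Chasseigne and Imbert \cite{BBCI} simplified this approach; see also the book \cite{BC}. They double the tangential variables, then double the normal one and discuss five configurations at the interface. The link with Ishii solutions is a separate step. Lions and Souganidis \cite{LS} reduce junction problems to one dimension by sup and inf-convolutions and a blow-up, and Forcadel, Imbert and Monneau \cite{FIM} use two simultaneous blow-ups. These last two methods cover non-convex Hamiltonians, which we do not consider.

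The works closest to ours are \cite{BBCI} and \cite{LS}. The tangential doubling is the first step of \cite{BBCI}, and the idea of freezing the tangential gradient to reach a problem in one variable comes from \cite{LS}. The slopes of our wedge are a variant of the critical slopes of \cite{IM1}. Lemma~\ref{lem:alg} is a form of known formulas for the tangential Hamiltonians, and Lemmas \ref{lem:sub} and \ref{lem:super} and Proposition~\ref{prop:plus} have counterparts in the relations between Ishii and flux-limited solutions \cite{IM1,IM2,BBCI,BC}. The trajectories used in Theorem~\ref{thm:visc} are those of \cite{BBC1,BBC2}. Our contribution is the direct passage from the tangential doubling to a supporting wedge through $\psi$, and the use of this one wedge for both $\Um$ and $\Up$.

\section{The optimal control problem}\label{sec:control}

\noindent\textsc{Assumptions ---} Let $\nor_i$ be the outward unit normal to $\Omega_i$. The dynamics $b_i$ and the costs $l_i$ are continuous on $\overline{\Omega_i}\times[0,T]\times A_i$, where $A_i$ is a compact metric space. Besides \hyp{\Omega}{}, we assume throughout the hypotheses of \cite{BBC2}:
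\begin{itemize}
\item[\hyp{g}{}] \textit{The datum $g:\R^N\to\R$ is continuous and bounded.}
\item[\hyp{\rm C}{1}] \textit{$|b_i|\le M_b$, and $b_i$ is Lipschitz in $(x,t)$, uniformly in the control.}
\item[\hyp{\rm C}{2}] \textit{$|l_i|\le M_l$, and $l_i$ is uniformly continuous in $(x,t)$, uniformly in the control.}
\item[\hyp{\rm C}{3}] \textit{The sets $\{(b_i,l_i)(x,t,\alpha):\alpha\in A_i\}$ are convex.}
\item[\hyp{\rm C}{4}] \textit{For some $\delta>0$, $\{b_i(x,t,\alpha)\cdot\nor_i(x):\alpha\in A_i\}\supset[-\delta,\delta]$ on $\Hc\times[0,T]$.}
\end{itemize}
We work in space-time, with $z=(x,t)$, $\nabla=(D_x,\partial_t)$, $f_i=(b_i,-1)$ and
\[
Q=\R^N\times(0,T),\qquad Q_i=\Omega_i\times(0,T),\qquad \Sigma=\Hc\times(0,T).
\]
An index $i$ is \emph{adjacent} to $z$ if $x\in\overline{\Omega_i}$.

\medskip
\noindent\textsc{Controls on the interface ---} For $z\in\Sigma$ and $a=(\alpha_1,\alpha_2,\mu)\in A_1\times A_2\times[0,1]$, put
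\[
(f_\Hc,l_\Hc)(z,a)=\mu\,(f_1,l_1)(z,\alpha_1)+(1-\mu)\,(f_2,l_2)(z,\alpha_2).
\]
We write $a\in A_0(z)$ if $f_\Hc(z,a)$ is tangent to $\Sigma$, that is, if
\begin{equation}\label{eq:tangent}
\mu\, b_1(z,\alpha_1)\cdot\nor_1=(1-\mu)\,b_2(z,\alpha_2)\cdot\nor_2 .
\end{equation}
Such a control is \emph{regular} if $b_i\cdot\nor_i\ge0$ for both $i$, and \emph{singular} if $b_i\cdot\nor_i<0$ for both $i$. If it is not singular, the common value in \eqref{eq:tangent} is nonnegative.

\medskip
\noindent\textsc{Trajectories and value functions ---} A trajectory from $z=(x,t)$ is a Lipschitz curve $Z:[0,t]\to\R^N\times[0,T)$ with $Z(0)=z$, together with a measurable control $a(\cdot)$ and a cost $\ell(\cdot)$, such that for a.e.\ $s$
\[
(\dot Z,\ell)=(f_i,l_i)(Z,\alpha_i)\ \text{ if }Z(s)\in Q_i,\qquad
(\dot Z,\ell)=(f_\Hc,l_\Hc)(Z,a)\ \text{ if }Z(s)\in\Sigma .
\]
Thus $Z(s)=(X(s),t-s)$. A Lipschitz function has zero derivative a.e.\ on each of its level sets, so $a(s)\in A_0(Z(s))$ for a.e.\ $s$ with $Z(s)\in\Sigma$. The trajectory is \emph{regular} if $a(s)$ is regular for almost all these $s$. The value $\Um(z)$ is the infimum of
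\[
\int_0^t\ell(s)\ds+g(X(t))
\]
over all trajectories from $z$, and $\Up(z)$ is the infimum over the regular ones.

\medskip
\noindent\textsc{Flat coordinates ---} Near a point of $\Hc$, after a rotation, $\Omega_1=\{x_N>\gamma(x')\}$ with $\gamma\in C^{1,1}$. We use the coordinates
\[
y=(x',t),\qquad r=x_N-\gamma(x'),
\]
in which $Q_1$, $Q_2$ and $\Sigma$ become $\{r>0\}$, $\{r<0\}$ and $\{r=0\}$. The transformed vector fields, still written $f_i$, are bounded and Lipschitz. Let $e$ be the unit vector in the direction $r$. On $\Sigma$,
\[
f_1\cdot e=-m\,b_1\cdot\nor_1,\qquad f_2\cdot e=m\,b_2\cdot\nor_2,\qquad m=(1+|D\gamma|^2)^{1/2}.
\]

\begin{lemma}\label{lem:traj}
Let $\bar z\in\Sigma$, $\alpha_i\in A_i$ and $\beta_i=b_i(\bar z,\alpha_i)\cdot\nor_i$. There is $\tau>0$ such that the following hold for starting points $z$ near $\bar z$.
\begin{itemize}
\item[\rm(i)] If $\beta_i<0$ and $z\in\Sigma$, the constant control $\alpha_i$ gives a trajectory lying in $Q_i$ for $0<s\le\tau$.
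\item[\rm(ii)] If $\beta_1\beta_2>0$, then near $\bar z$ equation \eqref{eq:tangent} determines a Lipschitz function $\mu(\cdot)$ on $\Sigma$. For $z\in\Sigma$, the feedback $(\alpha_1,\alpha_2,\mu(Z))$ gives a trajectory lying in $\Sigma$ for $0\le s\le\tau$. It is regular if $\beta_1,\beta_2>0$.
\item[\rm(iii)] If $\beta_i>0$ and $z\in Q_i$, the constant control $\alpha_i$ leads to $\Sigma$ in time $O(|z-\bar z|)$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i) and (iii), $f_i(\cdot,\alpha_i)\cdot e$ has a fixed sign and is bounded away from $0$ near $\bar z$. In (ii), $\mu=b_2\cdot\nor_2/(b_1\cdot\nor_1+b_2\cdot\nor_2)\in(0,1)$, and the resulting $f_\Hc$ is a Lipschitz vector field tangent to $\Sigma$.
\end{proof}

Regular trajectories exist from every point. Indeed, keep a constant control until $\Hc$ is reached, then apply (ii) repeatedly with $\beta_1=\beta_2=\delta$. The motion stays in a compact set, on which the signs persist for a uniform time. Hence $\U=\U^\pm$ is bounded, and
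\begin{equation}\label{eq:init}
|\U(x,t)-g(x)|\le M_lt+\sup_{|\tilde x-x|\le M_bt}|g(\tilde x)-g(x)|.
\end{equation}
So its upper and lower semicontinuous envelopes $\U^*$ and $\U_*$ equal $g$ at $t=0$.

Both classes of trajectories are stable under restriction and concatenation, which gives the dynamic programming principle. We write it relative to a function $W$ which is Lipschitz near $z$. For small $\tau>0$,
\begin{equation}\label{eq:dpp}
(\U-W)(z)=\inf\Big\{\int_0^\tau\Delta_W(s)\ds+(\U-W)(Z(\tau))\Big\},
\qquad \Delta_W:=(W\circ Z)'+\ell .
\end{equation}
The infimum is over the trajectories from $z$ which are \emph{admissible} for $\U$, meaning all of them for $\Um$ and the regular ones for $\Up$.

\section{The pde formulation of the problem}\label{sec:pde}

We absorb the time derivative in the Hamiltonians and set, for $P\in\R^{N+1}$,
\begin{align*}
F_i(z,P)&=\max_{\alpha\in A_i}\{-f_i(z,\alpha)\cdot P-l_i(z,\alpha)\},\\
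F_T(z,P)&=\max_{a\in A_0(z)}\{-f_\Hc(z,a)\cdot P-l_\Hc(z,a)\}.
\end{align*}
In the notation of \cite{BBC2}, $F_i(z,\nabla u)=u_t+H_i(x,t,Du)$ and $F_T(z,\nabla u)=u_t+H_T(x,t,D_\Hc u)$.

\begin{definition}
A bounded usc function $u$ on $\R^N\times[0,T)$ is an \emph{Ishii subsolution} if, whenever $\phi\in C^1$ and $u-\phi$ has a local maximum at $z\in Q$, we have $F_i(z,\nabla\phi(z))\le0$ for some $i$ adjacent to $z$. Bounded lsc \emph{Ishii supersolutions} are defined in the same way, with local minima and $F_i\ge0$.

An Ishii subsolution $u$ is an \emph{$\HHm$-subsolution} if moreover $F_T(z,\nabla\phi(z))\le0$ whenever the restriction of $u-\phi$ to $\Sigma$ has a local maximum at $z$. An \emph{$\HHm$-solution} is a function $w$ such that $w^*$ is an $\HHm$-subsolution and $w_*$ an Ishii supersolution.
\end{definition}

As usual, test functions may be replaced by semidifferentials, and the definition is invariant under $C^1$ changes of variables. In flat coordinates we write $P=(p,\lambda)$, where $\lambda$ is the normal component; $F_T$ does not depend on $\lambda$. In a small chart, for $i$ adjacent to $z$ and $z'$, the assumptions give
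\begin{align}
F_i(z,p,\lambda)&\ge\tfrac\delta2|\lambda|-C(1+|p|),\label{eq:coer}\\
|F_i(z,P)-F_i(z',P)|&\le C|z-z'|\,|P|+\omega(|z-z'|),\label{eq:cont}
\end{align}
with a modulus of continuity $\omega$. Estimate \eqref{eq:cont} also holds in the original variables, in all of $Q_i$. For $z\in\Sigma$, put
\[
I_i(z,p)=\{\lambda:F_i(z,p,\lambda)\le0\},\qquad J_i(z,p)=\{\lambda:F_i(z,p,\lambda)<0\}.
\]
By convexity and \eqref{eq:coer}, these are bounded intervals, possibly empty.

\begin{lemma}\label{lem:alg}
Let $z\in\Sigma$ and $p\in\R^N$.
\begin{itemize}
\item[\rm(i)] If $F_T(z,p)\le0$, then $I_1(z,p)\cap I_2(z,p)\ne\emptyset$.
\item[\rm(ii)] If $q_1\ge q_2$ and $a\in A_0(z)$ is not singular, then
\[
-f_\Hc(z,a)\cdot(p,0)-l_\Hc(z,a)\le\max_{i}F_i(z,p,q_i).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) The coercive function $G=\max_iF_i(z,p,\cdot)$ has a minimum point $\bar\lambda$. It is the maximum of the compact family of affine functions $\lambda\mapsto-f_i\cdot(p,\lambda)-l_i$. Take members which are active at $\bar\lambda\pm1/k$ and let $k\to\infty$. We get two members active at $\bar\lambda$, one with nonnegative slope and one with nonpositive slope. Some convex combination of the two has slope zero, and by \hyp{\rm C}{3} it comes from a control in $A_0(z)$. Hence $G(\bar\lambda)\le F_T(z,p)\le0$.

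(ii) The number $\kappa=-\mu f_1\cdot e=(1-\mu)f_2\cdot e$ is nonnegative, and
\[
\mu F_1(z,p,q_1)+(1-\mu)F_2(z,p,q_2)\ge-f_\Hc\cdot(p,0)-l_\Hc+\kappa(q_1-q_2).\qedhere
\]
\end{proof}

\subsection{Properties of sub and supersolutions}

A \emph{wedge} with slopes $(p,\lambda_1,\lambda_2)$ is the function
\begin{equation}\label{eq:wedge}
W(y,r)=p\cdot y+h(r),\qquad
h(r)=\begin{cases}\lambda_1r&\text{if }r\ge0,\\ \lambda_2r&\text{if }r\le0.\end{cases}
\end{equation}
It \emph{supports} a function $v$ at $\bar z\in\Sigma$ if $v(z)\ge v(\bar z)+W(z-\bar z)+o(|z-\bar z|)$. It is \emph{strict} at $\bar z$ if $\lambda_i\in J_i(\bar z,p)$ for $i=1,2$.

The next lemma will provide the slopes of our wedge.

\begin{lemma}\label{lem:sub}
Let $u$ be an Ishii subsolution near $\bar z=(\xi,0)\in\Sigma$. Let $B$ be a small closed ball centered at $\xi$ and $\phi\in C^1(B)$, and assume that $\xi$ is the only maximum point of $u(\cdot,0)-\phi$ on $B$. Put $p=\nabla\phi(\xi)$ and
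\[
\psi(r)=\max_{y\in B}\big(u(y,r)-\phi(y)\big).
\]
Then there are $\lambda_i,q_i\in I_i(\bar z,p)$, $i=1,2$, such that, with $h$ as in \eqref{eq:wedge},
\[
\psi(r)\ge\psi(0)+h(r)+o(|r|)\qquad\text{and}\qquad q_1\ge q_2 .
\]
\end{lemma}

\begin{proof}
Assume $\psi(0)=0$, and let $K=B\times[-\rho,\rho]$ with $\rho$ small. We first show that $\psi$ is Lipschitz near $0$. The usc function $u-\phi$ is bounded, and negative on $\partial K\cap\{r=0\}$. So for large $L$ the maximum of $u-\phi-L|r|$ on $\partial K$ is negative. By \eqref{eq:coer} we may also assume that $F_i(z,\nabla\phi(y),\pm L)>0$ for all $z=(y,r)\in K$ and all $i$ adjacent to $z$.

Let $r_0$ be close to $0$. The function $u-\phi-L|r-r_0|$ equals $-L|r_0|$ at $\bar z$, so its maximum on $K$ is attained at an interior point. At that point $r=r_0$, since otherwise $\phi+L|r-r_0|$ would be a test function violating the subsolution inequality. Therefore $\psi(r)-L|r-r_0|\le\psi(r_0)$ for $|r|\le\rho$, which is the Lipschitz bound.

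Let $y(r)$ be a maximum point in the definition of $\psi(r)$. As $r\to0$ we have $\psi(r)\to0$. Since $u$ is usc and $\xi$ is the only maximum point at $r=0$, it follows that $y(r)\to\xi$. Now $u\le\phi+\psi$ on $K$, with equality at $(y(r),r)$. So at each small $r\ne0$ where $\psi$ is differentiable,
\[
F_i\big((y(r),r),\nabla\phi(y(r)),\psi'(r)\big)\le0,
\]
with $i=1$ if $r>0$ and $i=2$ if $r<0$. Writing $I_i=I_i(\bar z,p)$, we conclude that
\begin{equation}\label{eq:cluster}
\text{the cluster values of $\psi'$ lie in $I_1$ as $r\downarrow0$, and in $I_2$ as $r\uparrow0$.}
\end{equation}
In particular the compact intervals $I_i$ are nonempty. Set $\lambda_1=\min I_1$ and $\lambda_2=\max I_2$. Integrating $\psi'$ gives $\psi(r)\ge h(r)+o(|r|)$.

Finally set $q_1=\max I_1$ and $q_2=\min I_2$, and suppose that $q_1<\lambda<q_2$ for some $\lambda$. By \eqref{eq:cluster}, $\psi(r)-\lambda r$ has a local maximum at $0$. Then $u-\phi-\lambda r$ has a local maximum at $\bar z$, and Ishii's condition gives $\lambda\in I_1\cup I_2$, which is false. Hence $q_1\ge q_2$.
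\end{proof}

For supersolutions, all we need is to round the edge of a wedge.

\begin{lemma}\label{lem:super}
If an Ishii supersolution $v$ is supported at $\bar z\in\Sigma$ by a strict wedge with slopes $(p,\lambda_1,\lambda_2)$, then $J_1(\bar z,p)\cap J_2(\bar z,p)=\emptyset$.
\end{lemma}

\begin{proof}
Translate so that $\bar z=0$ and $v(0)=0$, and suppose that $\lambda$ belongs to both intervals. The segment $S_i$ with endpoints $\lambda$ and $\lambda_i$ is a compact subset of $J_i(0,p)$. So there is $\theta>0$ such that, for $i$ adjacent to $z$,
\begin{equation}\label{eq:margin}
F_i\big(z,(p,q)+P\big)<0\qquad\text{if } q\in S_i,\ |z|\le\theta,\ |P|\le\theta .
\end{equation}
Fix $\rho\in(0,\theta]$ so small that $v-W\ge-\theta\rho/4$ on $\{|z|=\rho\}$. For $\eta>0$ define
\[
h_\eta(r)=\lambda_ir+(\lambda-\lambda_i)\,\eta\arctan(r/\eta),
\]
with $i=1$ for $r\ge0$ and $i=2$ for $r\le0$. This function is $C^1$, with $h_\eta'(0)=\lambda$. Its derivative lies in $S_1$ for $r\ge0$ and in $S_2$ for $r\le0$, and $h_\eta\to h$ uniformly as $\eta\to0$. Let
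\[
\phi(z)=p\cdot y+h_\eta(r)-\frac{\theta|z|^2}{2\rho}.
\]
Then $v-\phi$ vanishes at $0$, and for small $\eta$ it is positive on $\{|z|=\rho\}$. It therefore has a local minimum at some $z$ with $|z|<\rho$. By \eqref{eq:margin}, $F_i(z,\nabla\phi(z))<0$ for every $i$ adjacent to $z$, a contradiction.
\end{proof}

\begin{remark}\label{rem:level}
These two proofs are local, and use only the continuity of the $F_i$, their convexity in $\lambda$ and \eqref{eq:coer}. They also apply to any level $\{r=\bar r\}$ of the chart with $\bar r\ne0$, regarded as an interface with the same Hamiltonian on both sides.
\end{remark}

\subsection{Properties of $\Um$ and $\Up$}

We begin with the two standard consequences of dynamic programming.

\begin{lemma}\label{lem:dpp}
Let $\U=\U^\pm$, $\bar z\in Q$ and $c>0$, and let $W$ be Lipschitz near $\bar z$. Neither of the following situations can occur.
\begin{itemize}
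\item[\rm(a)] $(\U_*-W)(z)\ge(\U_*-W)(\bar z)+o(|z-\bar z|)$, and $\Delta_W\ge c$ a.e.\ along all admissible trajectories while they are near $\bar z$.
\item[\rm(b)] There are $\tau>0$, points $z_k\to\bar z$ with $\U(z_k)\to\U^*(\bar z)$, and admissible trajectories $Z_k$ from $z_k$, such that $\Delta_W\le-c$ a.e.\ on $[0,\tau]$ and $(\U^*-W)(Z_k(\tau))\le(\U^*-W)(\bar z)$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (a), write \eqref{eq:dpp} at points $z_k\to\bar z$ with $\U(z_k)\to\U_*(\bar z)$. Since $|Z(\tau)-z_k|\le C\tau$, letting $k\to\infty$ gives $0\ge c\tau+o(\tau)$, which fails for small $\tau$. In case (b), \eqref{eq:dpp} at $z_k$ gives $0\le-c\tau$ in the limit.
\end{proof}

\begin{theorem}\label{thm:visc}
For $\U=\U^\pm$, the envelope $\U_*$ is an Ishii supersolution and $\U^*$ is an Ishii subsolution. Moreover $(\Um)^*$ is an $\HHm$-subsolution.
\end{theorem}

\begin{proof}
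\textsc{Supersolution ---} Suppose that $\U_*-\phi$ has a local minimum at $\bar z$, and that $F_i(\bar z,\nabla\phi(\bar z))<0$ for all $i$ adjacent to $\bar z$. Along a trajectory near $\bar z$, the pair $(\dot Z,\ell)$ is a convex combination of pairs $(f_i,l_i)$ with such indices. So $\Delta_\phi\ge c>0$, which is situation (a).

\smallskip
\textsc{Subsolution ---} Suppose that $\U^*-\phi$ has a local maximum at $\bar z$, and that for each $i$ adjacent to $\bar z$ there is $\alpha_i$ with
\begin{equation}\label{eq:descent}
f_i(\bar z,\alpha_i)\cdot\nabla\phi(\bar z)+l_i(\bar z,\alpha_i)<0 .
\end{equation}
Take $z_k\to\bar z$ with $\U(z_k)\to\U^*(\bar z)$. If $\bar z\in Q_i$, the constant control $\alpha_i$ gives situation (b) for small $\tau$.

If $\bar z\in\Sigma$, we may take $z_k\in\Sigma$. Indeed, by \hyp{\rm C}{4} and Lemma~\ref{lem:traj}(iii), a regular trajectory leads from $z_k$ to a point $z_k'\in\Sigma$ in time $o(1)$. Then $\U(z_k)\le\U(z'_k)+o(1)$, so $\U(z_k')\to\U^*(\bar z)$. By \hyp{\rm C}{3} and \hyp{\rm C}{4}, a small convex perturbation of $(f_i,l_i)(\bar z,\alpha_i)$ preserves \eqref{eq:descent} and makes $\beta_i=b_i(\bar z,\alpha_i)\cdot\nor_i$ nonzero. Use Lemma~\ref{lem:traj}(i) if some $\beta_i$ is negative, and Lemma~\ref{lem:traj}(ii) if both are positive. In either case we get regular trajectories from $z_k$ with $\Delta_\phi\le-c<0$ on a fixed short interval. This is again situation (b).

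\smallskip
\textsc{Tangential inequality ---} In flat coordinates, let $(\Um)^*(\cdot,0)-\phi$ have a local maximum at $\xi$, which we may assume strict. Let $\bar z=(\xi,0)$, $p=\nabla\phi(\xi)$ and $a\in A_0(\bar z)$. We must show that
\[
-f_\Hc(\bar z,a)\cdot(p,0)-l_\Hc(\bar z,a)\le0 .
\]
If $a$ is not singular, this follows from Lemmas \ref{lem:sub} and \ref{lem:alg}(ii), because $(\Um)^*$ is an Ishii subsolution. If $a=(\alpha_1,\alpha_2,\mu)$ is singular, take $z_k\in\Sigma$ as above. Lemma~\ref{lem:traj}(ii) gives trajectories from $z_k$ which stay on $\Sigma$, with a feedback such that $\mu(\bar z)=\mu$. They are admissible for $\Um$. If the inequality failed, they would give situation (b) with $W(y,r)=\phi(y)$.
\end{proof}

The value function $\Up$ satisfies a stronger form of Lemma~\ref{lem:super}.

\begin{proposition}\label{prop:plus}
If $(\Up)_*$ is supported at $\bar z\in\Sigma$ by a strict wedge with slopes $(p,\lambda_1,\lambda_2)$, then $q_1<q_2$ for all $q_1\in J_1(\bar z,p)$ and $q_2\in J_2(\bar z,p)$.
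\end{proposition}

\begin{proof}
Suppose that $q_1\ge q_2$ for some such pair. For some $c>0$ we have $F_i(z,p,\lambda_i)\le-c$ and $F_i(z,p,q_i)\le-c$ near $\bar z$. Let $Z=(y(\cdot),r(\cdot))$ be a regular trajectory near $\bar z$, and let $W$ be the wedge. At almost every time when $Z\in Q_i$,
\[
\Delta_W=f_i\cdot(p,\lambda_i)+l_i\ge c .
\]
On the set of times when $Z\in\Sigma$, the Lipschitz function $h(r(\cdot))$ vanishes, and so does its derivative a.e. There, by Lemma~\ref{lem:alg}(ii),
\[
\Delta_W=f_\Hc\cdot(p,0)+l_\Hc\ge c\quad\text{a.e.}
\]
This is situation (a) of Lemma~\ref{lem:dpp}.
\end{proof}

\section{Uniqueness result}\label{sec:uniq}

Both main theorems rest on the following description of a failure of comparison.

\begin{proposition}\label{prop:key}
Let $u$ be an Ishii subsolution and $v$ an Ishii supersolution. Assume that $u(\cdot,0)\le v(\cdot,0)$, and that $u>v$ somewhere in $Q$. Then, in suitable flat coordinates, $v$ is supported at some $\bar z\in\Sigma$ by a strict wedge with slopes $(p,\lambda_1,\lambda_2)$, and there are
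\[
q_1\in J_1(\bar z,p),\quad q_2\in J_2(\bar z,p)\qquad\text{with}\quad q_1\ge q_2 .
\]
If $u$ is an $\HHm$-subsolution, we can take $q_1=q_2$.
\end{proposition}

\begin{proof}
\textsc{Step 1: localization ---} Let
\[
\chi_0=\eta\big((T-t)^{-1}+M_bt+(1+|x|^2)^{1/2}\big).
\]
For small $\eta>0$, the function $u-\chi_0-v$ has a positive maximum on $\R^N\times[0,T)$, attained at some $z_0\in Q$. Put $\chi=\chi_0+|z-z_0|^2$ and $\tilde u=u-\chi$, so that $z_0$ is the only maximum point of $\tilde u-v$. Near $z_0$ we have $\chi_t-M_b|D_x\chi|\ge c$ for some $c>0$. Hence $F(z,P+\nabla\chi)\ge F(z,P)+c$ for $F=F_1,F_2,F_T$. So, near $z_0$, $\tilde u$ satisfies the same inequalities as $u$ with $F+c$ in place of $F$. This amounts to replacing the costs by $l_i-c$.

If $z_0\in Q_i$, the classical argument applies. Maximize $\tilde u(z)-v(z')-|z-z'|^2/(2\eps)$ over a closed ball in $Q_i$ centered at $z_0$. As $\eps\to0$, the maximum points tend to $z_0$ and $|z-z'|^2/\eps\to0$. With $P=(z-z')/\eps$ we get $F_i(z,P)\le-c$ and $F_i(z',P)\ge0$, contradicting \eqref{eq:cont}. Therefore $z_0\in\Sigma$, and we pass to flat coordinates, with $z_0=(y_0,0)$.

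\smallskip
\textsc{Step 2: tangential doubling ---} Let $B_0$ be a small closed ball centered at $y_0$, let $\rho>0$ be small, and let $(\xi,\zeta,\bar r)$ maximize
\begin{equation}\label{eq:double}
\tilde u(y,r)-v(y',r)-\frac{|y-y'|^2}{2\eps}\qquad\text{over }B_0\times B_0\times[-\rho,\rho].
\end{equation}
The maximum is at least $(\tilde u-v)(z_0)$, so $|\xi-\zeta|^2/\eps$ is bounded. Semicontinuity and the uniqueness of $z_0$ then give $(\xi,\zeta,\bar r)\to(y_0,y_0,0)$ and $|\xi-\zeta|^2/\eps\to0$ as $\eps\to0$.

Put $p=(\xi-\zeta)/\eps$ and $\bar z=(\zeta,\bar r)$. If $\bar r\ne0$, we follow Remark~\ref{rem:level} and let both $F_1$ and $F_2$ denote the Hamiltonian of the region containing $\bar z$. Set
\[
\tilde I_i=\{\lambda:F_i((\xi,\bar r),p,\lambda)+c\le0\},\qquad J_i=J_i(\bar z,p).
\]
For $\lambda\in\tilde I_i$, \eqref{eq:coer} gives $|\lambda|\le C(1+|p|)$, with $C$ independent of $\eps$. Then \eqref{eq:cont} gives
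\[
F_i(\bar z,p,\lambda)\le-c+C\Big(|\xi-\zeta|+\frac{|\xi-\zeta|^2}{\eps}\Big)+\omega(|\xi-\zeta|).
\]
We fix $\eps$ so small that $(\xi,\zeta,\bar r)$ is an interior point and the right-hand side is negative. Thus
\begin{equation}\label{eq:incl}
\tilde I_i\subset J_i\qquad(i=1,2).
\end{equation}

\smallskip
\textsc{Step 3: the wedge ---} Let $\phi(y)=p\cdot(y-\xi)+|y-\xi|^2/\eps$. Taking $y'=\zeta$ and $r=\bar r$ in \eqref{eq:double}, we find
\[
\tilde u(y,\bar r)-\phi(y)\le\tilde u(\xi,\bar r)-\frac{|y-\xi|^2}{2\eps}.
\]
So Lemma~\ref{lem:sub} applies to $\tilde u$ and $F_i+c$ at the level $\bar r$, on a small ball $B\subset B_0$ centered at $\xi$. It provides $\psi$, with $\psi(\bar r)=\tilde u(\xi,\bar r)$, and numbers $\lambda_i,q_i\in\tilde I_i$ with $q_1\ge q_2$.

Expanding the square and using $|A-A'|^2\le2|A|^2+2|A'|^2$, we have
\[
\frac{|y-y'|^2}{2\eps}\le\frac{|\xi-\zeta|^2}{2\eps}+\phi(y)-p\cdot(y'-\zeta)+\frac{|y'-\zeta|^2}{\eps}.
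\]
Insert this in the maximum property of \eqref{eq:double} and maximize over $y\in B$. The result is
\begin{align*}
v(y',r)-v(\bar z)&\ge p\cdot(y'-\zeta)-\frac{|y'-\zeta|^2}{\eps}+\psi(r)-\psi(\bar r)\\
&\ge p\cdot(y'-\zeta)+h(r-\bar r)+o\big(|y'-\zeta|+|r-\bar r|\big).
\end{align*}
Hence the wedge with slopes $(p,\lambda_1,\lambda_2)$ supports $v$ at $\bar z$. By \eqref{eq:incl} it is strict, and $q_i\in J_i$.

If $\bar r\ne0$, then $\lambda_1\in J_1=J_2$, contrary to Lemma~\ref{lem:super}. So $\bar z\in\Sigma$. Finally, if $u$ is an $\HHm$-subsolution, the test function $\phi$ gives $F_T((\xi,0),p)+c\le0$. By Lemma~\ref{lem:alg}(i), applied with the costs $l_i-c$, the intervals $\tilde I_1$ and $\tilde I_2$ have a common point. We take it as $q_1=q_2$.
\end{proof}

\begin{theorem}\label{thm:comp}
Assume \hyp{\Omega}{} and \hyp{\rm C}{1}--\hyp{\rm C}{4}. Let $u$ be an $\HHm$-subsolution and $v$ an Ishii supersolution, with $u(\cdot,0)\le v(\cdot,0)$. Then $u\le v$ in $\R^N\times[0,T)$.
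\end{theorem}

\begin{proof}
Otherwise Proposition~\ref{prop:key} gives a strict wedge supporting $v$ with $J_1\cap J_2\ne\emptyset$, contrary to Lemma~\ref{lem:super}.
\end{proof}

\begin{theorem}\label{thm:main}
Assume \hyp{\Omega}{}, \hyp{g}{} and \hyp{\rm C}{1}--\hyp{\rm C}{4}.
\begin{itemize}
\item[\rm(i)] $\Um$ is continuous, and it is the only $\HHm$-solution $w$ with $w^*=w_*=g$ at $t=0$.
\item[\rm(ii)] $\Up$ is continuous, and both $\Um$ and $\Up$ are Ishii solutions with initial datum $g$. Every Ishii supersolution $v$ with $v(\cdot,0)\ge g$ satisfies $v\ge\Um$. Every Ishii subsolution $u$ with $u(\cdot,0)\le g$ satisfies $u\le\Up$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:visc} and \eqref{eq:init}, Theorem~\ref{thm:comp} applies to $u=(\Um)^*$ and any Ishii supersolution $v$ with $v(\cdot,0)\ge g$. The choice $v=(\Um)_*$ gives the continuity of $\Um$, and a general $v$ gives its minimality. Uniqueness follows from Theorem~\ref{thm:comp} as well.

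Now let $u$ be an Ishii subsolution with $u(\cdot,0)\le g$, and let $v=(\Up)_*$. If $u>v$ somewhere, Proposition~\ref{prop:key} gives a strict wedge supporting $v$, and $q_i\in J_i$ with $q_1\ge q_2$. This contradicts Proposition~\ref{prop:plus}. Hence $u\le(\Up)_*\le\Up$. The choice $u=(\Up)^*$ shows that $\Up$ is continuous.
\end{proof}

\section{Stability}\label{sec:stab}

In \cite[Theorem 5.5]{BBC2}, the stability of $\Up$ is obtained by showing that limits of regular trajectories are regular. The wedge makes this step unnecessary. For simplicity, we assume normal controllability for the approximating problems too.

\begin{theorem}
Let $(b_i^\eps,l_i^\eps,g^\eps)$ and $(b_i,l_i,g)$ satisfy the assumptions of Theorem~\ref{thm:main}, with constants independent of $\eps$. If $(b_i^\eps,l_i^\eps,g^\eps)\to(b_i,l_i,g)$ locally uniformly, then $\U^\pm_\eps\to\U^\pm$ locally uniformly in $\R^N\times[0,T)$.
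\end{theorem}

\begin{proof}
Fix the sign, and let $\overline U$ and $\underline U$ be the upper and lower half-relaxed limits of $\U^\pm_\eps$. By \eqref{eq:init}, they are bounded and equal to $g$ at $t=0$.

Theorem~\ref{thm:visc} and Proposition~\ref{prop:plus} hold with $\overline U,\underline U$ in place of $\U^*,\U_*$. Indeed, in Lemma~\ref{lem:dpp} we write \eqref{eq:dpp} for $\U^\pm_{\eps_k}$, along a sequence $(z_k,\eps_k)$ which realizes the half-relaxed limit. The term at $Z(\tau)$ passes to the limit by the definition of $\overline U$ and $\underline U$. The bounds $\Delta_W\ge c$ and $\Delta_W\le-c$ come from strict inequalities near $\bar z$, which persist for the $\eps$-data when $\eps$ is small. Lemma~\ref{lem:alg}(ii) holds for each $\eps$, and Lemma~\ref{lem:traj} holds uniformly for small $\eps$, with $\mu^\eps(\cdot)\to\mu(\cdot)$ uniformly.

For the minus sign, Theorem~\ref{thm:comp} now gives $\overline U\le\Um\le\underline U$. For the plus sign, Theorem~\ref{thm:main} gives $\overline U\le\Up$. Proposition~\ref{prop:key} with $(u,v)=(\Up,\underline U)$, together with Proposition~\ref{prop:plus} for $\underline U$, gives $\Up\le\underline U$. In both cases the two half-relaxed limits coincide with $\U^\pm$, which is the claim.
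\end{proof}

\begin{thebibliography}{99}

\bibitem{BCD} M. Bardi and I. Capuzzo Dolcetta, \textit{Optimal control and viscosity solutions of Hamilton-Jacobi-Bellman equations}, Birkh\"auser, Boston, 1997.

\bibitem{BBC1} G. Barles, A. Briani and E. Chasseigne, A Bellman approach for two-domains optimal control problems in $\R^N$, ESAIM Control Optim. Calc. Var. 19 (2013), 710--739.

\bibitem{BBC2} G. Barles, A. Briani and E. Chasseigne, A Bellman approach for regional optimal control problems in $\R^N$, SIAM J. Control Optim. 52 (2014), 1712--1744. Theorem numbers refer to arXiv:1305.5813.

\bibitem{BBCI} G. Barles, A. Briani, E. Chasseigne and C. Imbert, Flux-limited and classical viscosity solutions for regional control problems, ESAIM Control Optim. Calc. Var. 24 (2018), 1881--1906.

\bibitem{BC} G. Barles and E. Chasseigne, \textit{An illustrated guide of the modern approaches of Hamilton-Jacobi equations and control problems with discontinuities}, arXiv:1812.09197.

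\bibitem{BH} A. Bressan and Y. Hong, Optimal control problems on stratified domains, Netw. Heterog. Media 2 (2007), 313--331.

\bibitem{FIM} N. Forcadel, C. Imbert and R. Monneau, The twin blow-up method for Hamilton-Jacobi equations in higher dimension, arXiv:2401.07741.

\bibitem{GRZ} D. Ghilli, Z. Rao and H. Zidani, Junction conditions for finite horizon optimal control problems on multi-domains with continuous and discontinuous solutions, arXiv:1707.06592.

\bibitem{IM1} C. Imbert and R. Monneau, Flux-limited solutions for quasi-convex Hamilton-Jacobi equations on networks, Ann. Sci. \'Ec. Norm. Sup\'er. 50 (2017), 357--448.

\bibitem{IM2} C. Imbert and R. Monneau, Quasi-convex Hamilton-Jacobi equations posed on junctions: the multi-dimensional case, Discrete Contin. Dyn. Syst. 37 (2017), 6405--6435.

\bibitem{I} H. Ishii, Hamilton-Jacobi equations with discontinuous Hamiltonians on arbitrary open sets, Bull. Fac. Sci. Eng. Chuo Univ. 28 (1985), 33--77.

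\bibitem{LS} P.-L. Lions and P. Souganidis, Well-posedness for multi-dimensional junction problems with Kirchoff-type conditions, Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. 28 (2017), 807--816.

\bibitem{RSZ} Z. Rao, A. Siconolfi and H. Zidani, Transmission conditions on interfaces for Hamilton-Jacobi-Bellman equations, J. Differential Equations 257 (2014), 3978--4014.

\end{thebibliography}
\end{document}
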